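\documentclass[11pt]{amsart}

\def \R{\mathbb{R}}
\def \C{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ejem}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Surfaces with constant principal angles: a short proof]
{A short proof that complete surfaces in $\R^4$ with constant principal angles are products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Bayard, Di Scala, Osuna Castro and Ruiz-Hern\'andez: a surface of $\R^4$ making constant principal angles with a fixed plane has flat tangent and normal bundles, splits as a product of curves when it is complete, and as a product of two closed plane curves when it is compact. The proof applies one Lie bracket to the projections of the surface onto the plane and onto its orthogonal complement. It does not use the second fundamental form, and it treats all pairs of distinct angles at once.
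\end{abstract}

\maketitle

\section{Introduction}

The relative position of two planes in $\R^4$ is measured by two numbers $0\le\theta_1\le\theta_2\le\pi/2$, their principal angles, which go back to Jordan \cite{Jordan}. A surface of $\R^4$ is called a \emph{helix surface} with respect to a plane $\Pi$ if all its tangent planes make the same principal angles with $\Pi$.

These surfaces were introduced by Bayard, Di Scala, Osuna Castro and Ruiz-Hern\'andez in \cite{BDOR}. The same condition has been studied in products of two space forms \cite{DK}, in higher dimension \cite{JXY} and in Minkowski space \cite{BMV}. Our purpose is to simplify the proof of the main result of \cite{BDOR}, which we state for both embedded and immersed surfaces. Surfaces are smooth, connected and without boundary.

\begin{theorem}[{\cite[Theorem 1.1]{BDOR}}]\label{main}
Let $\Sigma$ be a helix surface of $\R^4$ with respect to a plane $\Pi$.
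\begin{itemize}
\item[(i)] The Gauss curvature and the normal curvature of $\Sigma$ vanish.
\item[(ii)] A complete $\Sigma$ is the extrinsic product of two curves.
\item[(iii)] A compact $\Sigma$ is a torus, and the two curves are closed plane curves, lying in $\Pi$ and in $\Pi^\perp$. If it is embedded, it is embedded as the product of two simple closed plane curves.
\end{itemize}
\end{theorem}

The proof in \cite{BDOR} is built on the second fundamental form. Flatness comes from the Gauss and Ricci equations. An elimination in the structure equations and a computation of two Hessians then give Riccati equations for the eigenvalues of the shape operators. Their coefficients degenerate when an angle is $0$ or $\pi/2$, so several cases are examined, and the splitting is taken from Moore's lemma.

We work instead with the projections of $\Sigma$ onto $\Pi$ and $\Pi^\perp$. The differential of each one is described by a single angle function. This makes (i) immediate, because the tangent and normal connection forms are constant combinations of the differentials of these two functions. Commuting two derivatives gives one linear relation for each projection, and the two relations together give Riccati equations in which the principal angles do not appear. The same computation supplies the vanishing mixed derivative which splits the immersion.

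Two ingredients are taken from \cite{BDOR}: the frame of principal vectors, and the use of completeness through the blow-up of a Riccati equation. When $0<\theta_1<\theta_2<\pi/2$, a helix surface is locally the graph of a planar map with constant principal strains. For such maps the Riccati equations are the classical equations of Hencky--Prandtl nets, and their blow-up is known to force entire maps to be affine; see Gevirtz \cite{G1,G2}. The idea of deriving them by comparing the curvatures of source and target appears in work of Chuaqui and Gevirtz \cite{CG} and in an answer of Bryant \cite{Br}. Lemma \ref{key} is a form of that computation which remains valid when the projections drop rank, as happens for every complete helix surface other than a plane. No result of these works is used below.

Section \ref{preliminaries} fixes the definitions and disposes of equal angles. Section \ref{structure} contains the local computation. In Section \ref{complete} we split the complete surfaces and prove Theorem \ref{main}.

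\section{Preliminaries}\label{preliminaries}

\subsection{Principal angles and products.}
Identify each of $\Pi$ and $\Pi^\perp$ isometrically with $\C$, and write the immersion as
\[ X=(u,v):\Sigma\longrightarrow \Pi\times\Pi^\perp=\C\times\C . \]
The induced metric is $|du|^2+|dv|^2$. The principal angles are characterized by the fact that $\cos^2\theta_1$ and $\cos^2\theta_2$ are the eigenvalues of the quadratic form $|du|^2$ with respect to this metric. The form $|dv|^2$ then has the same eigenvectors, with eigenvalues $\sin^2\theta_1$ and $\sin^2\theta_2$. From now on $\theta_1$ and $\theta_2$ are constant.

\begin{defi}\label{product}
We call $\Sigma$ the \emph{extrinsic product} of two immersed curves $C_1\to V_1$ and $C_2\to V_2$, where $\R^4=V_1\oplus V_2$ is an orthogonal splitting, if $X$ is a covering $\Sigma\to C_1\times C_2$ followed by the product immersion.
\end{defi}

If $X$ is an embedding, the covering is injective and so is a diffeomorphism. In that case the two curves are embedded, and $\Sigma=C_1\times C_2$ as a subset of $\R^4$.

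\begin{ejem}
The product of a curve in $\Pi$ and a curve in $\Pi^\perp$ is a helix surface with angles $0$ and $\pi/2$, and so is any covering of it. Thus coverings and self-intersections must be allowed when $\Sigma$ is only immersed.
\end{ejem}

We shall use the standard fact that a local isometry from a complete Riemannian manifold to a connected one is a covering.

\subsection{Equal angles.}

\begin{lema}\label{equal}
If $\theta_1=\theta_2$, then $\Sigma$ lies in an affine plane. If it is also complete, then $X$ is an isometry onto that plane.
\end{lema}
\begin{proof}
Exchanging $\Pi$ and $\Pi^\perp$ if necessary, assume $\cos\theta_1\ne0$. Then $u$ is a local diffeomorphism, and locally $v=F(u)$, where $dF$ multiplies all lengths by $\tan\theta_1$. So $F$ is constant or a multiple of a local isometry of the Euclidean plane; in both cases it is affine. Hence the tangent plane of $\Sigma$ is constant, and $X$ is a local isometry into an affine plane. If $\Sigma$ is complete, $X$ is a covering of that plane, hence an isometry.
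\end{proof}

\section{Structure equations}\label{structure}

In this section $\theta_1<\theta_2$ and $\Sigma$ is simply connected. We write $Tf$ for the derivative of $f$ along a vector field $T$, and identify $T$ with $TX=(Tu,Tv)$.

\subsection{The adapted frame.}
Since the eigenvalues of $|du|^2$ are distinct, there is a smooth orthonormal frame $T_1,T_2$ of eigenvectors, with $T_j$ belonging to $\cos^2\theta_j$. The numbers $a_1=\cos\theta_1$ and $b_2=\sin\theta_2$ are positive, so the formulae $T_1u=a_1e^{i\varphi}$ and $T_2v=ib_2e^{i\psi}$ hold for some smooth real functions $\varphi,\psi$. Now $T_2u$ is orthogonal to $T_1u$ and has length $\cos\theta_2$, while $T_1v$ is orthogonal to $T_2v$ and has length $\sin\theta_1$. Therefore
\begin{equation}\label{frame}
T_1=(a_1e^{i\varphi},\,b_1e^{i\psi}),\qquad T_2=(ia_2e^{i\varphi},\,ib_2e^{i\psi}),
\end{equation}
where $a_2=\pm\cos\theta_2$ and $b_1=\pm\sin\theta_1$ are constant by continuity.

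\begin{lema}\label{flat}
The tangent and normal bundles of $\Sigma$ have zero curvature.
\end{lema}
\begin{proof}
The fields $\xi_1=(-b_1e^{i\varphi},a_1e^{i\psi})$ and $\xi_2=(-ib_2e^{i\varphi},ia_2e^{i\psi})$ form an orthonormal normal frame. The two connection forms are
\[ \langle dT_1,T_2\rangle=a_1a_2\,d\varphi+b_1b_2\,d\psi,\qquad
   \langle d\xi_1,\xi_2\rangle=b_1b_2\,d\varphi+a_1a_2\,d\psi . \]
Both are closed, and in rank two the curvature is the exterior derivative of the connection form.
\end{proof}

\subsection{The bracket.}
Define functions $k_1,k_2$ on $\Sigma$ by
\begin{equation}\label{bracket}
T_2T_1-T_1T_2=k_1T_1+k_2T_2 .
\end{equation}

\begin{lema}\label{key}
We have
\[ T_2T_1X=k_2\,T_2X,\qquad T_2k_1=k_1^2,\qquad T_1k_2=-k_2^2 . \]
\end{lema}
\begin{proof}
Apply (\ref{bracket}) to $u$, use (\ref{frame}) and divide by $e^{i\varphi}$. The real and imaginary parts are
\begin{equation}\label{angle}
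a_2\,T_1\varphi=a_1k_1,\qquad a_1\,T_2\varphi=a_2k_2 .
\end{equation}
In particular $T_2T_1u=ia_1(T_2\varphi)e^{i\varphi}=k_2\,T_2u$. By (\ref{angle}), the function $f=a_1a_2\varphi$ satisfies $T_1f=a_1^2k_1$ and $T_2f=a_2^2k_2$. Applying (\ref{bracket}) to $f$ gives
\[ \cos^2\theta_1\,(T_2k_1-k_1^2)=\cos^2\theta_2\,(T_1k_2+k_2^2). \]
We did not divide by $a_1$ or $a_2$, so the same computation holds with $v,\psi,b_j$ in place of $u,\varphi,a_j$. It gives $T_2T_1v=k_2\,T_2v$, which completes the first formula, and
\[ \sin^2\theta_1\,(T_2k_1-k_1^2)=\sin^2\theta_2\,(T_1k_2+k_2^2). \]
Adding the last two displays shows that the two expressions in parentheses are equal. Since $\cos^2\theta_1\neq\cos^2\theta_2$, both vanish.
\end{proof}

\section{Complete helix surfaces}\label{complete}

\subsection{The simply connected case.}

\begin{prop}\label{split}
Let $\Sigma$ be complete and simply connected, with $\theta_1<\theta_2$. Then $\Sigma$ is isometric to the Euclidean plane, with $T_1=\partial_x$ and $T_2=\partial_y$, and
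\begin{equation}\label{sum}
X(x,y)=\gamma_1(x)+\gamma_2(y)
\end{equation}
for an orthogonal splitting $\R^4=V_1\oplus V_2$ and unit speed curves $\gamma_j:\R\to V_j$.
\end{prop}
\begin{proof}
By completeness, the flows $\Phi_1^t,\Phi_2^t$ of the unit fields $T_1,T_2$ exist for all time. By Lemma \ref{key}, the restriction of $k_1$ to a flow line of $T_2$, and that of $-k_2$ to a flow line of $T_1$, solve $h'=h^2$ on all of $\R$. The solution $h(t)=h(0)/(1-th(0))$ has a pole unless $h(0)=0$. Thus $k_1=k_2=0$.

So the flows commute, and for a fixed $p\in\Sigma$ the map $(x,y)\mapsto\Phi_1^x\Phi_2^y(p)$ carries $\partial_x,\partial_y$ to $T_1,T_2$. It is a local isometry $\R^2\to\Sigma$, hence a covering, hence an isometry.

The first formula of Lemma \ref{key} now reads $X_{xy}=0$. Thus $X_x$ depends only on $x$ and $X_y$ only on $y$, so every value of $X_x$ is orthogonal to every value of $X_y$. Let $V_1$ be the span of the values of $X_x$, and let $V_2=V_1^\perp$. The component of $X$ in $V_1$ depends only on $x$, and its component in $V_2$ only on $y$. This is (\ref{sum}).
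\end{proof}

\subsection{Proof of Theorem \ref{main}.}
If $\theta_1=\theta_2$, Lemma \ref{equal} gives everything, since a plane is a product of two lines and is not compact. Let $\theta_1<\theta_2$. Part (i) is local and follows from Lemma \ref{flat}.

(ii) Proposition \ref{split}, applied to the universal cover, gives $\Sigma=\R^2/\Gamma$, where $\Gamma$ is a group of isometries leaving the map (\ref{sum}) invariant. An element of $\Gamma$ preserves $|du|^2$, hence each of its two eigendirections. It therefore has the form $(x,y)\mapsto(\epsilon_1x+p_1,\epsilon_2y+p_2)$ with $\epsilon_j=\pm1$, and $\gamma_j(\epsilon_jt+p_j)=\gamma_j(t)$ for all $t$. The sign $\epsilon_j=-1$ is impossible, as it would give $\gamma_j'(p_j/2)=0$. So $\Gamma\subset\Lambda_1\times\Lambda_2$, where $\Lambda_j\subset\R$ is the group of periods of $\gamma_j$, which is discrete because $\gamma_j$ is regular. With $C_j=\R/\Lambda_j$, the immersion is the covering $\Sigma\to C_1\times C_2$ followed by the product of the two curves.

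(iii) If $\Sigma$ is compact, then $C_1$ and $C_2$ are circles, and $\Sigma$, a compact covering of a torus, is a torus. Equation (\ref{angle}) with $k_1=0$ says that $a_2\varphi_x=0$. If $a_2\ne0$, then $u_x=a_1e^{i\varphi}$ is a nonzero vector independent of $x$, and $u$ is unbounded. So $a_2=0$. In the same way $b_1\psi_y=0$ and $v_y=ib_2e^{i\psi}$ force $b_1=0$. By (\ref{frame}), $X=(u(x),v(y))$, so we may take $V_1=\Pi$ and $V_2=\Pi^\perp$. The assertion on embedded surfaces was observed after Definition \ref{product}. \qed

\begin{rem}
The finer description of complete surfaces in \cite[Section 5]{BDOR} can be read off as well. For $\theta_1<\theta_2$ and $k_1=k_2=0$, equation (\ref{angle}) shows that $\varphi$ is constant unless $\theta_2=\pi/2$, and likewise $\psi$ is constant unless $\theta_1=0$. By (\ref{frame}), $\Sigma$ is a plane if neither of these equalities holds, the product of a line and a curve of constant slope in $\R^3$ if exactly one holds, and the product of a curve in $\Pi$ and a curve in $\Pi^\perp$ if both hold.
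\end{rem}

\begin{thebibliography}{9}

\bibitem{BDOR}
P. Bayard, A. J. Di Scala, O. Osuna Castro and G. Ruiz-Hern\'andez,
{\it Surfaces in $\R^4$ with constant principal angles with respect to a plane},
Geom. Dedicata {\bf 162} (2013), 153--176. Numbering refers to arXiv:1105.1791.

\bibitem{BMV}
P. Bayard, J. Monterde and R. C. Volpe,
{\it Constant angle surfaces in 4-dimensional Minkowski space},
arXiv:1903.01554 (2019).

\bibitem{Br}
R. Bryant, answer to the question
{\it Are all maps $\R^2\to\R^2$ with fixed singular values affine?},
MathOverflow (2020); cited from memory.

\bibitem{CG}
M. Chuaqui and J. Gevirtz,
{\it Constant principal strain mappings on 2-manifolds},
SIAM J. Math. Anal. {\bf 32} (2000), 734--759; cited from memory.

\bibitem{DK}
F. Dillen and D. Kowalczyk,
{\it Constant angle surfaces in product spaces},
arXiv:1105.0813 (2011).

\bibitem{G1}
J. Gevirtz,
{\it On planar mappings with prescribed principal strains},
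Arch. Rational Mech. Anal. {\bf 117} (1992), 295--320; cited from memory.

\bibitem{G2}
J. Gevirtz,
{\it Hencky--Prandtl nets and constant principal strain mappings with isolated singularities},
Ann. Acad. Sci. Fenn. Math. {\bf 25} (2000), 187--238.

\bibitem{Jordan}
C. Jordan,
{\it Essai sur la g\'eom\'etrie \`a $n$ dimensions},
Bull. Soc. Math. France {\bf 3} (1875), 103--174.

\bibitem{JXY}
J. Jost, Y. L. Xin and L. Yang,
{\it Submanifolds with constant Jordan angles},
arXiv:1502.02797 (2015).

\end{thebibliography}

\end{document}
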